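\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathsf V}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{The $\delta$-volume of K-unstable Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K-unstable Fano manifold of dimension $n$. Li, Miao and Zhang proved that its $\delta$-volume $\delta(X)^n(-K_X)^n$ is less than $2n^n$, and asked for the sharp upper bound. We determine this bound up to an absolute constant: it lies between $n^n/20$ and $2n^n$ for every $n\ge2$. The lower bound comes from a sequence of $\PP^1$-bundles with stability threshold $1-O(1/n)$. We compute their thresholds exactly, by specializing them to singular varieties with a reductive group action of complexity $1$.
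\end{abstract}
\maketitle

\section{Introduction}

The existence of K\"ahler--Einstein metrics on a Fano manifold $X$ is governed by K-stability, which can be measured by the stability threshold $\delta(X)$ of Fujita--Odaka \cite{FO} and Blum--Jonsson \cite{BJ}. The manifold is K-unstable precisely when $\delta(X)<1$. In that case it has no K\"ahler--Einstein metric, and $\delta(X)$ is the supremum of the numbers $t$ such that $\Ric(\omega)\ge t\omega$ for some K\"ahler form $\omega\in2\pi c_1(X)$ (cf.\ \cite{BBJ,CRZ}).

Stability restricts the volume. Put $n=\dim X$. Fujita \cite{Fu} proved that $(-K_X)^n\le(n+1)^n$ if $X$ is K-semistable. For an arbitrary Fano manifold the same bound holds for the \emph{$\delta$-volume}
$$\delta(X)^n(-K_X)^n,$$
see \cite{BJ}, and see \cite{Zha} for the resulting volume comparison theorem in K\"ahler geometry. Li--Miao \cite{LM} showed that the second largest volume of a K-semistable Fano manifold is $2n^n$. Recently Li--Miao--Zhang \cite{LMZ} extended this gap to K\"ahler manifolds of positive Ricci curvature.

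It is then natural to ask how large the $\delta$-volume of an unstable manifold can be. For $n\geq2$ set
$$\V_n:=\max\{\delta(X)^n(-K_X)^n \mid X\text{ is a K-unstable Fano manifold of dimension }n\}.$$
The maximum exists by boundedness \cite{KMM} and Theorem \ref{BLX} below. It is proved in \cite[Corollary 6.1]{LMZ} that $\V_n<2n^n$, and the problem of determining $\V_n$ is posed in \cite[Remark 6.2]{LMZ}.

The standard unstable examples are far from this bound. The product of a fixed unstable manifold with a projective space loses an exponential factor. The $\PP^1$-bundle $\PP(\OO\oplus\OO(n-1))$ over $\PP^{n-1}$ has very large volume, but its $\delta$-volume is only $O(n^{n-1})$ (see Section 6.2). We know of no earlier sequence of K-unstable Fano manifolds whose $\delta$-volume is a fixed fraction of $n^n$. Our main result shows that such a sequence exists.

\begin{theo}\label{main}
For every $n\ge2$,
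$$\frac{n^n}{20}<\V_n<2n^n.$$
Moreover, $\limsup_{n\to\infty}\V_n/n^n>0.096$.
\end{theo}

\begin{rem}
The upper bound is that of \cite{LMZ}; the lower bounds are new. Theorem \ref{main} settles the order of growth in the problem of Li--Miao--Zhang. It does not give the exact value of $\V_n$, and we do not know whether $\V_n/n^n$ converges.
\end{rem}

The lower bounds come from an explicit family, in which we can compute both the volume and the stability threshold. Denote by $Q^3\subset\PP^4$ the smooth quadric threefold.

\begin{theo}\label{family}
Let $m\ge3$, $N=3m-1$ and $n=3m+7$. Let $Z\subset\PP^2\times\PP^N$ be a smooth divisor of bidegree $(1,2)$, and set
$$Y=Z\times\PP^2\times Q^3\times\PP^1,\qquad M=\OO_Z(1,0)\boxtimes\OO(1,-1,-1).$$
Then $X_Z=\PP_Y(\OO_Y\oplus M)$ is a K-unstable Fano manifold of dimension $n$, and
\begin{equation}\label{vol-eq}
(-K_{X_Z})^n=n!\,\frac{(N-1)^{N-1}}{(N-1)!}\cdot\frac{8}{945}\Big(95086-\frac{32751}{N}\Big).
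\end{equation}
If $Z$ is general, then
\begin{equation}\label{delta-eq}
\delta(X_Z)=\frac1{1+\epsilon_N},\qquad\text{where }\ \epsilon_N:=\frac{3167}{95086N-32751}.
\end{equation}
\end{theo}

Let us explain the construction. As in the work of Koiso--Sakane \cite{KS}, the obstruction coming from the $\C^\times$-action on the fibres is the barycenter of a polynomial density on $[-1,1]$. In a family whose volume is comparable to $n^n$, we need this barycenter to be non-zero but of size $O(1/n)$. The divisor $Z$ contributes the factor $(2+t)(3+t-1/N)$ to the density. The three homogeneous factors of $Y$ are chosen so that the whole density would be even without the term $1/N$. Their total dimension is $6$, so they cost only a constant factor in the normalized volume.

This gives an upper bound for $\delta(X_Z)$, while Theorem \ref{main} requires a lower bound. Thresholds of $\PP^1$-bundles were computed by Zhang--Zhou \cite{ZZ} when $M$ is proportional to $K_Y$, which is not the case here. We specialize $Z$ to a singular divisor for which $X_Z$ has a reductive group action of complexity $1$. A finite group of symmetries acts without fixed points on the quotient curve, and this leaves a two-parameter family of invariant valuations. The use of such finite symmetries goes back to S\"u\ss\ \cite{Su} for torus actions of complexity $1$.

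In terms of metrics we obtain the following.

\begin{cor}\label{metric}
For every $n\ge2$ there is a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ with $\Ric(\omega)\ge\omega$, which admits no K\"ahler--Einstein metric and satisfies
$$\int_X\omega^n>\frac1{55}\int_{\PP^n}\omega_{FS}^n.$$
Here the Fubini--Study metric is normalized by $\Ric(\omega_{FS})=\omega_{FS}$.
\end{cor}

Section 2 collects the known results that we use. In Section 3 we study the anti-canonical sections of $X_Z$ and introduce the special member $X_0$. In Section 4 we classify the invariant valuations on $X_0$. In Section 5 we compute the stability threshold and prove the statements above. Section 6 contains examples, and the Appendix contains two elementary computations.

\subsection*{Notations and conventions}
We work over $\C$ and write:
\begin{itemize}
\item $G$ for a connected reductive group, $B\subset G$ for a Borel subgroup, and $U$ for the unipotent radical of $B$;
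\item $\C(X)^B$ for the field of $B$-invariant rational functions on a $G$-variety $X$;
\item $\C(X)^{(B)}$ for the multiplicative group of non-zero $B$-semiinvariant rational functions;
\item $\mathfrak S_3$ for the symmetric group on three letters;
\item $N=3m-1$ and $s=N-1$, where $m\ge3$ is a fixed integer.
\end{itemize}
A $\mathbb Q$-Fano variety is a projective klt variety with ample anti-canonical divisor. Line bundles are written additively.

\section{Preliminaries}

\subsection{The stability threshold}
Let $X$ be a $\mathbb Q$-Fano variety. A divisorial valuation on $X$ has the form $v=c\cdot\ord_E$, where $c\in\mathbb Q_{>0}$ and $E$ is a prime divisor over $X$. We denote its log discrepancy by $A_X(v)$. For sufficiently divisible $k$, choose a basis $\sigma_1,\dots,\sigma_{d_k}$ of $H^0(X,-kK_X)$ compatible with the filtration defined by $v$, and put
$$S_X(v):=\lim_{k\to\infty}\frac1{kd_k}\sum_{i=1}^{d_k}v(\sigma_i).$$
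By \cite{FO,BJ} the limit exists, one has
$$\delta(X)=\inf_v\frac{A_X(v)}{S_X(v)}$$
with $v$ running over the divisorial valuations, and $X$ is K-semistable if and only if $\delta(X)\ge1$.

We need three properties of this invariant.

\begin{theo}[{\cite[Theorem 1.2]{Zh2}}]\label{equiv}
If $X$ is a $\mathbb Q$-Fano variety with $\delta(X)<1$, then $\delta(X)$ is the infimum of $A_X(v)/S_X(v)$ over the ${\rm Aut}(X)$-invariant divisorial valuations $v$.
\end{theo}

In particular, one may take the infimum over the valuations invariant under any given subgroup of ${\rm Aut}(X)$, connected or not.

\begin{theo}[{\cite[Theorem 1.1]{BLX}}]\label{BLX}
In a $\mathbb Q$-Gorenstein family of $\mathbb Q$-Fano varieties over a normal base, the function $\min\{1,\delta\}$ of the geometric fibres is constructible and lower semicontinuous.
\end{theo}

\begin{theo}[\cite{Zh1}]\label{product}
For $\mathbb Q$-Fano varieties $X$ and $X'$ one has $\delta(X\times X')=\min\{\delta(X),\delta(X')\}$.
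\end{theo}

\subsection{Invariant valuations on $G$-varieties}
Let $X$ be a normal projective $G$-variety. Its \emph{complexity} is the transcendence degree of $\C(X)^B$. We refer to \cite{Ti} for the general theory, from which we use one result.

\begin{theo}[{\cite{Kn}, see also \cite[Section 19]{Ti}}]\label{knop}
A $G$-invariant divisorial or trivial valuation of $\C(X)$ is determined by its restriction to $\C(X)^{(B)}$.
\end{theo}

The next lemma is standard.

\begin{lem}\label{standard}
Let $L$ be a $G$-linearized line bundle on $X$.
\begin{itemize}
\item[(1)] If $L$ is ample, then every $f\in\C(X)^{(B)}$ is a quotient of two $B$-semiinvariant sections of some $kL$.
\item[(2)] If $V\subset H^0(X,L)$ is an irreducible $G$-module and $v$ is a $G$-invariant valuation, then $v(\sigma/\sigma')=0$ for all non-zero $\sigma,\sigma'\in V$.
\end{itemize}
\end{lem}

\begin{proof}
(1) For large $k$, the sections $\sigma$ of $kL$ such that $f\sigma$ is regular form a non-zero $B$-stable subspace. By the Lie--Kolchin theorem it contains a $B$-eigenvector $\sigma$. Then $f=(f\sigma)/\sigma$.

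(2) As $\sigma'$ varies, the subspaces $\{\sigma\in V\mid v(\sigma/\sigma')\ge0\}$ form a chain. The group $G$ permutes them and preserves their dimensions, so it preserves each of them. Hence they all equal $V$.
\end{proof}

\section{The anti-canonical sections}

\subsection{The family}
Let $\mathscr U\subset|\OO_{\PP^2\times\PP^N}(1,2)|$ be the set of divisors with rational singularities. It is open by \cite{El}, and its general member is smooth by Bertini's theorem. Every $Z\in\mathscr U$ is a Gorenstein variety with canonical singularities, and $-K_Z=\OO_Z(2,s)$ by adjunction.

Put $W=\PP^2\times Q^3\times\PP^1$. For $Z\in\mathscr U$, define $Y=Z\times W$, the line bundle $M$ and the $\PP^1$-bundle $\pi:X_Z\to Y$ as in Theorem \ref{family}. Then $\dim X_Z=N+8=n$, and
\begin{equation}\label{slice}
-K_Y+tM=\OO_Z(2+t,s)\boxtimes\OO_W(3+t,3-t,2-t).
\end{equation}
The bundle has two disjoint sections $E_+$ and $E_-$, which we label so that $E_-\sim E_++\pi^*M$. Denote by $u_\pm$ the canonical sections of $\OO(E_\pm)$. We have
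\begin{equation}\label{antican}
\begin{aligned}
-K_{X_Z}&\sim-\pi^*K_Y+E_++E_-\\
&\sim\pi^*(-K_Y+M)+2E_+\sim\pi^*(-K_Y-M)+2E_-.
\end{aligned}
\end{equation}

\begin{lem}\label{fano}
The varieties $X_Z$, $Z\in\mathscr U$, form a Gorenstein family of $\mathbb Q$-Fano varieties. If $Z$ is smooth, then so is $X_Z$.
\end{lem}

\begin{proof}
The $X_Z$ are members of a linear system on a fixed smooth variety, and each $X_Z\to Z$ is smooth. So only ampleness has to be checked. By \eqref{slice}, both $-K_Y+M$ and $-K_Y-M$ are very ample. Since $E_+\cap E_-=\emptyset$, the last two expressions in \eqref{antican} show that $-K_{X_Z}$ is base point free and has positive degree on every curve. Hence it is ample.
\end{proof}

\subsection{The volume and a destabilizing divisor}
Decomposing under the fibrewise $\C^\times$-action, we get from \eqref{antican}
\begin{equation}\label{sections}
H^0(X_Z,-kK_{X_Z})=\bigoplus_{j=-k}^kH^0(Y,-kK_Y+jM)\,u_+^{k+j}u_-^{k-j}.
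\end{equation}

\begin{prop}\label{volume}
For every $Z\in\mathscr U$, formula \eqref{vol-eq} holds and $S_{X_Z}(\ord_{E_+})=1+\epsilon_N$. In particular,
$$\delta(X_Z)\le\frac1{1+\epsilon_N}<1.$$
\end{prop}

\begin{proof}
Line bundles on $\PP^2\times\PP^N$ have no $H^1$. Hence for $a,b\ge0$,
$$h^0(Z,\OO(a,b))=\binom{a+2}2\binom{b+N}N-\binom{a+1}2\binom{b+N-2}N.$$
The leading homogeneous part of this polynomial is
$$\frac{ab^N}{N!}+\frac{a^2b^{N-1}}{(N-1)!}.$$
At $(a,b)=(2+t,s)$ it equals $\frac{s^s}{s!}(2+t)(3+t-\frac1N)$. By \eqref{slice}, the corresponding contribution of $W$ is
\begin{equation}\label{w}
w(t):=\frac16(3+t)^2(3-t)^3(2-t).
\end{equation}
Thus the $j$-th summand of \eqref{sections} has dimension
$$\frac{s^s}{6\,s!}\,p_N(j/k)\,k^{n-1}+O(k^{n-2}),$$
uniformly in $j$, where
\begin{equation}\label{pN}
p_N(t):=(4-t^2)(9-t^2)^2\Big(9-t^2-\frac{3-t}N\Big).
\end{equation}
Its non-zero elements vanish to order $k+j$ along $E_+$. Summing over $j$ gives
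$$(-K_{X_Z})^n=n!\,\frac{s^s}{6\,s!}\int_{-1}^1p_N\,dt,\qquad S_{X_Z}(\ord_{E_+})=1+\frac{\int_{-1}^1t\,p_N\,dt}{\int_{-1}^1p_N\,dt}.$$
The two integrals are evaluated in Lemma \ref{integrals}. The last assertion follows from $A_{X_Z}(\ord_{E_+})=1$.
\end{proof}

\subsection{The special member}
Let $y_1,y_2,y_3$ be the coordinates on the plane in $\PP^2\times\PP^N$. Split the $3m$ coordinates on $\PP^N$ into three blocks $x_1,x_2,x_3$ of size $m$. Fix a non-degenerate quadratic form $q$ in $m$ variables, put $q_i=q(x_i)$, and define
$$Z_0:=\{y_1q_1+y_2q_2+y_3q_3=0\}\subset\PP^2\times\PP^N.$$

\begin{lem}\label{rational}
$Z_0\in\mathscr U$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider the open set $Z_0\cap\{y_1\ne0\}$. A $\C^\times$-bundle over it is an open subset of the affine hypersurface
$$\{q(x_1)+y_2q_2+y_3q_3=0\}\subset\C^2\times\C^{3m}.$$
The projection of this hypersurface to the coordinates $(y_2,y_3,x_2,x_3)$ is flat, with fibres $\{q(x_1)=\text{const}\}$. A fibre is either smooth or the cone over a smooth quadric. Since $m\ge3$, it has rational singularities. By Elkik's theorem \cite{El}, a flat family of varieties with rational singularities over a smooth base has a total space with rational singularities.
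\end{proof}

We write $X_0:=X_{Z_0}$, and denote by
$$R:=\C[y,x]/(y_1q_1+y_2q_2+y_3q_3)$$
the bigraded coordinate ring of $Z_0$. For $a,b\ge0$ we have $R_{a,b}=H^0(Z_0,\OO(a,b))$, by the vanishing of $H^1$ used above.

\section{Invariant valuations}

\subsection{The group action}
Let
$$G:={\rm SO}_m^3\times(\C^\times)^3\times{\rm SL}_3\times{\rm SO}_5\times{\rm SL}_2\times\C^\times.$$
The $i$-th copy of ${\rm SO}_m$ acts on the block $x_i$. The torus $(\C^\times)^3$ acts by $x_i\mapsto\tau_ix_i$ and $y_i\mapsto\tau_i^{-2}y_i$. The next three factors act on the factors of $W$. These actions lift to $M$, and hence to $X_0$. The last factor scales the fibres of $\pi$. In addition, $\mathfrak S_3$ acts by permuting the pairs $(y_i,x_i)$. We obtain an action of
$$\mathbf G:=G\rtimes\mathfrak S_3$$
on $X_0$ which preserves $E_+$ and $E_-$.

We choose the same Borel subgroup in the three copies of ${\rm SO}_m$. Let $z_i$ be the highest weight linear form in the block $x_i$, normalized so that $\mathfrak S_3$ permutes $z_1,z_2,z_3$. Let $w_1,w_2,w_3$ be highest weight linear forms on the three factors of $W$. Then
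$$\psi:=\frac{q_1}{z_1^2},\qquad\varphi:=\frac{y_1w_1}{w_2w_3}\cdot\frac{u_+}{u_-}$$
are $B$-semiinvariant rational functions on $X_0$. Finally, $[y_1q_1:y_2q_2:y_3q_3]$ defines a dominant $\mathfrak S_3$-equivariant rational map from $X_0$ to the line
$$C:=\{\eta_1+\eta_2+\eta_3=0\}\subset\PP^2.$$
We regard $\C(C)$ as a subfield of $\C(X_0)$.

\begin{lem}\label{semi}
The group $\C(X_0)^{(B)}$ is generated by $\C(C)^\times$, by $\psi$ and $\varphi$, and by the functions
$$y_i/y_1,\quad z_i/z_1,\quad q_i/q_1\qquad(i=2,3).$$
Moreover $\C(X_0)^B=\C(C)$, so that $X_0$ is a $G$-variety of complexity $1$.
\end{lem}

\begin{proof}
Since $m\ge3$, the theory of spherical harmonics gives $\C[x_i]^U=\C[z_i,q_i]$. Taking $U$-invariants is exact on rational $G$-modules. Hence $R^U$ is spanned by the monomials
$$\prod_{i=1}^3y_i^{a_i}z_i^{b_i}q_i^{c_i}.$$
The $B$-weight of such a monomial determines all $b_i$ and all $b_i+2c_i-2a_i$, and its bidegree determines $\sum a_i$. Therefore two monomials of the same weight and bidegree differ by a factor $\prod(y_iq_i)^{e_i}$ with $\sum e_i=0$. This factor lies in $\C(C)$.

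A $B$-semiinvariant section of $-kK_{X_0}$ lies in a single summand of \eqref{sections}. That summand is the tensor product of $R_{2k+j,sk}$ with an irreducible module of sections on $W$, whose highest weight vector is a monomial in $w_1,w_2,w_3$. Hence the section is an element of $\C(C)$ times a monomial in the $y_i,z_i,q_i,w_i,u_\pm$. Two such sections of the same weight have their quotient in $\C(C)$. By Lemma \ref{standard}(1), this proves the second assertion. It also shows that every element of $\C(X_0)^{(B)}$ is an element of $\C(C)^\times$ times a Laurent monomial of multidegree zero.

In such a Laurent monomial the exponents of $u_+$ and $u_-$ add up to zero. After dividing by a power of $\varphi$, we may assume that both vanish. Then the exponents of the $w_i$ vanish as well, and $\sum a_i=\sum(b_i+2c_i)=0$. Such a monomial is a product of powers of $\psi$, $y_i/y_1$, $z_i/z_1$ and $q_i/q_1$.
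\end{proof}

\subsection{The classification}
Consider
$$\Gamma:=\{q_1=q_2=q_3=0\}\subset Z_0.$$
The ring $H:=\C[x]/(q_1,q_2,q_3)$ is a tensor product of three domains over $\C$, so it is a domain. Thus $\Gamma=\PP^2\times{\rm Proj}\,H$ is an integral subvariety of codimension $2$ in $Z_0$. It is $\mathbf G$-invariant, and $Z_0$ is smooth at its generic point.

Restrict to the open subset of $Z_0$ on which both $Z_0$ and $\Gamma$ are smooth, and blow up the preimage of $\Gamma$ in $X_0$. Let $F$ be the exceptional divisor. Then $A_{X_0}(\ord_F)=2$, and $F$ meets the preimage of each $E_\pm$ transversally along an irreducible subvariety.

For $h\in\mathbb Q_{\ge0}$ and $\xi\in\mathbb Q$, let $v_{h,\xi}$ be the monomial valuation with weight $h$ along $F$, and weight $|\xi|$ along $E_+$ if $\xi\ge0$, or along $E_-$ if $\xi\le0$. It is $\mathbf G$-invariant, and it is divisorial unless $h=\xi=0$. By construction,
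\begin{equation}\label{A}
A_{X_0}(v_{h,\xi})=2h+|\xi|,\qquad v_{h,\xi}(\psi)=h,\qquad v_{h,\xi}(\varphi)=\xi.
\end{equation}

\begin{prop}\label{classification}
Every $\mathbf G$-invariant divisorial valuation on $X_0$ is one of the $v_{h,\xi}$.
\end{prop}

\begin{proof}
Let $v$ be such a valuation. If its restriction to $\C(C)$ were non-trivial, then its centre on $C$ would be a point fixed by $\mathfrak S_3$. There is no such point, because $C$ is the projectivization of the irreducible two-dimensional representation of $\mathfrak S_3$. So $v$ vanishes on $\C(C)^\times$.

The transposition $(1\,i)$ sends each of $y_i/y_1$, $z_i/z_1$ and $q_i/q_1$ to its inverse. Hence $v$ vanishes on these functions too.

Put $h=v(\psi)$ and $\xi=v(\varphi)$. The linear forms $\ell$ in the block $x_1$ form an irreducible $G$-module, so $v(\ell/z_1)\ge0$ for all of them by Lemma \ref{standard}(2). Since $\psi$ is a polynomial in the functions $\ell/z_1$, we get $h\ge0$.

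The first two paragraphs apply to $v_{h,\xi}$ as well. By \eqref{A} and Lemma \ref{semi}, the valuations $v$ and $v_{h,\xi}$ agree on $\C(X_0)^{(B)}$. They are equal by Theorem \ref{knop}.
\end{proof}

\section{The stability threshold and the $\delta$-volume}

\subsection{A barycenter formula}
Recall the polynomial $w(t)$ from \eqref{w}. On the rectangle $\Delta:=[-1,1]\times[0,s/2]$ consider the density
$$\rho(t,r):=(s-2r)^{N-3}\,(2+t)\,r\,(2+t+r)\,w(t),$$
and denote by $(\bar t,\bar r)$ the barycenter of $\Delta$ with respect to $\rho$.

\begin{prop}\label{S}
We have
\begin{equation}\label{S-eq}
S_{X_0}(v_{h,\xi})=h\bar r+|\xi|+\xi\bar t.
\end{equation}
Moreover, $\bar t=\epsilon_N$ and $\bar r<3/2$.
\end{prop}

\begin{proof}
\emph{Step 1. The filtration by $\ord_\Gamma$.} Let $I=(q_1,q_2,q_3)$. The $q_i$ form a regular sequence in $\C[y,x]$, so the associated graded ring of $\C[y,x]$ with respect to $I$ is $H[y,\theta_1,\theta_2,\theta_3]$, where $\theta_i$ is the class of $q_i$. The initial form $\sum y_i\theta_i$ of the equation of $Z_0$ is not a zero divisor. Hence
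$${\rm gr}_IR=H\otimes_\C\C[y,\theta]/(y_1\theta_1+y_2\theta_2+y_3\theta_3).$$
This ring is a domain. Therefore the powers of $I$ in $R$ coincide with its symbolic powers, and the $I$-adic order on $R$ is $\ord_\Gamma$. The part of $R_{a,b}$ of order exactly $d$, that is, its $d$-th graded piece, has dimension
\begin{equation}\label{mult}
\dim H_{b-2d}\cdot\frac{(a+1)(d+1)(a+d+2)}2.
\end{equation}
As ${\rm Proj}\,H\subset\PP^N$ is a complete intersection of three quadrics,
$$\dim H_e=\frac{8\,e^{N-3}}{(N-3)!}+O(e^{N-4}).$$

\emph{Step 2. Proof of \eqref{S-eq}.} Locally over $Y$, the quotient $u_+/u_-$ is a coordinate on the fibres of $\pi$. So for a section written as in \eqref{sections},
$$v_{h,\xi}\Big(\sum_j\sigma_ju_+^{k+j}u_-^{k-j}\Big)=\min_{\sigma_j\ne0}\big\{h\ord_{\Gamma\times W}(\sigma_j)+|\xi|k+\xi j\big\}.$$
For each $j$, choose a basis of $R_{2k+j,sk}$ compatible with the $I$-adic filtration, and multiply it by a basis of the corresponding space of sections on $W$. This gives a basis of $H^0(X_0,-kK_{X_0})$ compatible with $v_{h,\xi}$. A basis element with index $j$ and order $d$ has value $hd+|\xi|k+\xi j$. By \eqref{mult} and \eqref{w}, the distribution of the points $(j/k,d/k)$ converges, as $k\to\infty$, to the probability measure on $\Delta$ proportional to $\rho\,dt\,dr$. This proves \eqref{S-eq}.

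\emph{Step 3. The barycenter.} Taking $(h,\xi)=(0,1)$ and comparing with Proposition \ref{volume}, we get $\bar t=\epsilon_N$. For fixed $t\in[-1,1]$, the function $\rho(t,\cdot)$ is a linear combination with positive coefficients of
$$r(s-2r)^{N-3}\qquad\text{and}\qquad r^2(s-2r)^{N-3}.$$
By the beta integral, the means of $r$ on $[0,s/2]$ for these two densities are $s/N$ and $3s/(2N+2)$. Both are less than $3/2$. Hence $\bar r<3/2$.
\end{proof}

\subsection{The stability threshold}

\begin{proof}[Proof of Theorem \ref{family}]
By Lemma \ref{fano} and Proposition \ref{volume}, it remains to prove that $\delta(X_Z)\ge(1+\epsilon_N)^{-1}$ for general $Z$.

We first treat $X_0$. By Lemma \ref{rational} and Proposition \ref{volume}, it is a $\mathbb Q$-Fano variety with $\delta(X_0)\le(1+\epsilon_N)^{-1}<1$. By Theorem \ref{equiv} and Proposition \ref{classification}, its threshold can be computed using only the valuations $v_{h,\xi}$. For these, \eqref{A} and Proposition \ref{S} give
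$$S_{X_0}(v_{h,\xi})\le\frac32h+(1+\epsilon_N)|\xi|\le(1+\epsilon_N)A_{X_0}(v_{h,\xi}).$$
Thus $\delta(X_0)=(1+\epsilon_N)^{-1}$.

By Theorem \ref{BLX}, the function $Z\mapsto\delta(X_Z)$ on $\mathscr U$ is lower semicontinuous and takes finitely many values. Hence
$$\{Z\in\mathscr U\mid\delta(X_Z)\ge\delta(X_0)\}$$
is open. It contains $Z_0$, so it is dense in the irreducible variety $\mathscr U$. This proves \eqref{delta-eq}.
\end{proof}

\subsection{The $\delta$-volume}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is \cite[Corollary 6.1]{LMZ}. We prove the lower bound in two cases.

\emph{Case 1. $n\ge16$.} Write $n=3m+7+l$ with $m\ge3$ and $l\in\{0,1,2\}$. Thus $N\ge8$ and $n=s+9+l$. Let $X=X_Z\times\PP^l$ with $Z$ general. Projective spaces have stability threshold $1$, so Theorems \ref{family} and \ref{product} give $\delta(X)=(1+\epsilon_N)^{-1}<1$. By \eqref{vol-eq},
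\begin{equation}\label{prodvol}
(-K_X)^n=n!\,\frac{s^s}{s!}\cdot\frac{(l+1)^l}{l!}\cdot\frac8{945}\Big(95086-\frac{32751}N\Big).
\end{equation}
By Lemma \ref{factorial} we have $n!\,s^s/s!\ge e^{-9-l}n^n$. For $l\le2$ and $N\ge8$ we also have
$$e^{-l}\,\frac{(l+1)^l}{l!}\ge\frac9{2e^2},\qquad\frac8{945}\Big(95086-\frac{32751}N\Big)>770,$$
and
$$n\epsilon_N\le\frac{3167\,(1+10/N)}{95086-32751/N}<0.08.$$
Since $\delta(X)^n\ge e^{-n\epsilon_N}$ and $e^{11.08}<65000$, we conclude that
$$\frac{\delta(X)^n(-K_X)^n}{n^n}>\frac92\cdot770\cdot e^{-11.08}>\frac{3465}{65000}>\frac1{20}.$$

\emph{Case 2. $2\le n\le15$.} Let $X=\mathbb F_1\times\PP^{n-2}$, where $\mathbb F_1$ is the blow-up of $\PP^2$ at a point. It is known that $\delta(\mathbb F_1)=6/7$ (cf.\ \cite{Sz,BJ}). Hence $\delta(X)=6/7$, and
$$\delta(X)^n(-K_X)^n=\Big(\frac67\Big)^n4n(n-1)^{n-1}>\Big(\frac67\Big)^{15}\frac4e\,n^n>\frac{n^n}{20}.$$

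Finally, take $l=0$ in Case 1 and let $m\to\infty$. Then $n\epsilon_N\to3167/95086$. By \eqref{prodvol} and Lemma \ref{factorial},
$$\frac{\delta(X_Z)^n(-K_{X_Z})^n}{n^n}\longrightarrow\frac{760688}{945}\exp\Big(-9-\frac{3167}{95086}\Big)=0.09608\ldots$$
This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
By Theorem \ref{main}, there are a K-unstable Fano manifold $X$ of dimension $n$ and a number $0<t<\delta(X)$ with $t^n(-K_X)^n>n^n/20$. By \cite{BBJ,CRZ} there is a K\"ahler form $\omega'\in2\pi c_1(X)$ with $\Ric(\omega')\ge t\omega'$. Then $\omega=t\omega'$ satisfies $\Ric(\omega)\ge\omega$, and
$$\frac{\int_X\omega^n}{\int_{\PP^n}\omega_{FS}^n}=\frac{t^n(-K_X)^n}{(n+1)^n}>\frac1{20e}>\frac1{55}.$$
Being K-unstable, $X$ has no K\"ahler--Einstein metric.
\end{proof}

\section{Examples}

\subsection{The first member of the family}
For $m=3$, the divisor $Z$ lies in $\PP^2\times\PP^8$ and $X_Z$ has dimension $16$. For general $Z$, Theorem \ref{family} gives
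$$\delta(X_Z)=\frac{727937}{731104}=0.9956\ldots,\qquad(-K_{X_Z})^{16}=16!\cdot\frac{7^7}{7!}\cdot\frac{727937}{945}.$$
Its $\delta$-volume is approximately $0.133\cdot16^{16}$.

\subsection{Two families of smaller growth}
Let $X'$ be a fixed K-unstable Fano manifold of dimension $d$, and let $X=X'\times\PP^{n-d}$. Then $(-K_X)^n=O(n^n)$, while $\delta(X)=\delta(X')<1$ does not depend on $n$. So the $\delta$-volume of $X$ is an exponentially small fraction of $n^n$.

Next let $X=\PP(\OO\oplus\OO(n-1))$ over $\PP^{n-1}$. The decomposition \eqref{sections} holds with $Y=\PP^{n-1}$ and $M=\OO(n-1)$, and the resulting density on $[-1,1]$ is $(n+(n-1)t)^{n-1}$. Hence
$$(-K_X)^n=\frac{(2n-1)^n-1}{n-1}.$$
The mean of $x=n+(n-1)t$ for the density $x^{n-1}$ on $[1,2n-1]$ is at least $n(2n-1)/(n+1)$. Therefore
$$S_X(\ord_{E_+})\ge\frac{2n^2-2n-1}{n^2-1}=2-O(1/n).$$
It follows that $\delta(X)^n(-K_X)^n=O(n^{n-1})$.

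\section{Appendix}

\begin{lem}\label{integrals}
The polynomial $p_N$ in \eqref{pN} satisfies
$$\int_{-1}^1p_N\,dt=\frac{16}{315}\Big(95086-\frac{32751}N\Big),\qquad\int_{-1}^1t\,p_N\,dt=\frac{16}{315}\cdot\frac{3167}N.$$
\end{lem}

\begin{proof}
Put $g(t)=(4-t^2)(9-t^2)^2=324-153t^2+22t^4-t^6$. Then
$$J_0:=\int_{-1}^1g\,dt=\frac{19408}{35},\qquad J_2:=\int_{-1}^1t^2g\,dt=\frac{50672}{315}.$$
Since $g$ is even, the two integrals in the statement equal $9J_0-J_2-3J_0/N$ and $J_2/N$.
\end{proof}

\begin{lem}\label{factorial}
Let $s$ and $d$ be positive integers and $n=s+d$. Then
$$n!\,\frac{s^s}{s!}\ge e^{-d}n^n,$$
and for fixed $d$ the ratio of the two sides tends to $1$ as $s\to\infty$.
\end{lem}

\begin{proof}
The ratio is $a_n/a_s$, where $a_k=k!\,e^k/k^k$. The quotient $a_{k+1}/a_k=e(1+1/k)^{-k}$ is greater than $1$ and tends to $1$.
\end{proof}

\end{document}
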